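\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Neh}{\mathcal{N}}
\newcommand{\Kah}{\mathcal{K}}
\newcommand{\Xh}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}

\title{\sc A short construction of multipulse phases in $k$--mixtures of
Bose--Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the competitive system
\[
-\Delta U_i+U_i=U_i^3-\beta U_i\sum_{j\neq i}U_j^2,\qquad i=1,\dots,k,
\]
in $\R^2$ or $\R^3$. Terracini and Verzini showed that for large $\beta$ it has
positive radial solutions whose components share out, in a prescribed order,
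the bumps of a nodal solution of $-\Delta W+W=W^3$. We give a short and
self--contained proof of their theorem, including the min--max
characterization of the energy and the convergence as $\beta\to+\infty$. The
proof rests on two observations: the energy bound alone makes the coupling a
small perturbation, uniformly in $\beta$; and the pulses can be separated by
fixed cut--off functions without raising the min--max level.
\end{abstract}

\section{Introduction}

This note is about the radial solutions of
\begin{equation}\label{eq:sys}
\left\{
 \begin{array}{l}
  -\Delta U_i+U_i=U_i^3-\beta U_i\sum_{j\neq i}U_j^2,\qquad i=1,\dots,k,\smallskip\\
  U_i\in H^1(\R^N),\quad U_i>0,
 \end{array}
\right.
\end{equation}
where $N=2,3$, $k\geq2$ and $\beta>0$ is large, and about their relation to the
nodal solutions of
\begin{equation}\label{eq:sing}
-\Delta W+W=W^3,\qquad W\in H^1(\R^N).
\end{equation}
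For every $h$, Bartsch and Willem \cite{bw} obtained a radial solution of
\eqref{eq:sing} with $h$ bumps by Nehari's method \cite{neh}. For two
components in a ball, Wei and Weth \cite{ww} found positive solutions of the
system whose difference tends to a nodal solution of the scalar equation.
Terracini and Verzini \cite{tv} then showed that, for any $k\geq3$, the $h$
bumps can be distributed at will among the components, as long as every
component is used and adjacent bumps go to different ones. They write each
$U_i$ as a sum of pulses, maximize the energy over the multiples of the pulses,
and minimize the result near the bumps of $W$.

The pulses overlap, and the coupling carries an arbitrarily large factor. In
\cite{tv} this is handled through a priori bounds on the maximum points, a
block--matrix study of the Hessian, a degree count, an abstract variational
lemma and three applications of the implicit function theorem. We prove the same
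results (Theorems \ref{teo:main} and \ref{teo:main2}) without any of these
steps, by means of two observations.

First, the energy is a polynomial in the $h$ multipliers, and the coupling
contributes to it only nonnegative coefficients. At the relevant energies their
sum is small, whatever $\beta$ is. The polynomial is therefore close to an
explicit decoupled one, whose maximization is trivial (Lemma \ref{lem:poly}).
Second, the energy sees only the sums $U_i$, so we may discard the given pulses
and cut the $U_i$ again with a fixed partition of unity. After a suitable
rescaling this does not raise the maximum (Proposition \ref{prop:recut}). The
new pulses converge to the bumps of $W$ (Proposition \ref{prop:limit}), so the
direct method yields a minimizer in the interior of the neighbourhood.

System \eqref{eq:sys} describes the standing waves of $k$ coupled
Gross--Pitaevskii equations, a model for mixtures of Bose--Einstein condensates
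in which different species repel each other. The limit $\beta\to+\infty$
corresponds to phase separation, studied for least energy states in
\cite{ctv,clll}. More recently, solutions near a given segregated profile have
been built by gluing: see Casteras and Sourdis \cite{cs} for two components under
nondegeneracy assumptions, and Li and Terracini \cite{lt} for Lotka--Volterra
systems. Gluing also gives rates of convergence, but it requires an analysis of
the interface and of the linearized problem. Like \cite{tv}, we need neither
nondegeneracy nor uniqueness of $W$.

The min--max scheme is that of \cite{tv}, where Miranda's theorem is already
used to adjust the multipliers in the limit problem. Nehari constraints defined
through cut--off functions appear in Ramos and Tavares \cite{rt}; see also Noris
and Verzini \cite{nv}. The differentiation of a maximum in Section
\ref{sec:proof} is Danskin's argument \cite{dan}.

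\section{Preliminaries and main results}

Let $H=H^1_r(\R^N)$ be the space of radial $H^1$ functions, with scalar product
$\langle f,g\rangle=\int(\nabla f\cdot\nabla g+fg)$; all integrals are over
$\R^N$. We write $\|\cdot\|$ for the Hilbert norm of $H$ and of its powers. We
regard the elements of $H$ as continuous functions of $r=|x|>0$. The restriction
$H\to C(T)$ is bounded for every compact interval $T\subset(0,\infty)$, so weak
convergence implies pointwise convergence. Besides elliptic regularity and the
strong maximum principle, we use two classical results.
\begin{itemize}
\item (Strauss \cite{s}) For $N=2,3$ the embedding
$H\hookrightarrow L^4(\R^N)$ is compact.
\item (Miranda \cite{mir}) A continuous map $G:[b_0,b_1]^h\to\R^h$ has a zero
if, for every $l$, $G_l>0$ on the face $\{\lambda_l=b_0\}$ and $G_l<0$ on the
face $\{\lambda_l=b_1\}$.
\end{itemize}

Fix $h\geq k$. Call $w=(w_1,\dots,w_h)\in H^h$ \emph{ordered} if its entries are
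nonnegative (in short, $w\geq0$) and
\[
l<p,\quad w_l(r)>0,\quad w_p(r')>0\qquad\Longrightarrow\qquad r<r'.
\]
Nehari's problem for \eqref{eq:sing} consists in minimizing the energy on
\[
\Neh^*=\Big\{w\in H^h\text{ ordered}:\ 0<\|w_l\|^2=\int w_l^4
\text{ for every }l\Big\},
\]
where it equals $\frac14\|w\|^2$. Thus we put
\[
c_\infty=\inf_{w\in\Neh^*}\tfrac14\|w\|^2,\qquad
\Kah=\{w\in\Neh^*:\ \|w\|^2=4c_\infty\}.
\]
By Sobolev's inequality there is $a>0$ such that $\|w_l\|^2\geq a$ on $\Neh^*$.
For $w\in\Kah$ the function $W=\sum_l(-1)^lw_l$ solves \eqref{eq:sing}, see
\cite{bw}. This explains the meaning of the theorems, but it is not used in the
proofs. All we need about $\Kah$ follows from the next lemma.

\begin{lemma}\label{lem:disjoint}
Let $z\in H^h$ satisfy $z\geq0$, $z_lz_p\equiv0$ for $l\neq p$, and
\[
0<\|z_l\|^2\leq\int z_l^4\quad\text{for every }l,\qquad \|z\|^2\leq4c_\infty.
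\]
Then $z$ belongs to $\Kah$ after a permutation of its entries.
\end{lemma}
\begin{proof}
The restrictions of $z_l$ to the component intervals of $\{r>0:z_l(r)>0\}$,
extended by zero, belong to $H$, and both $\|z_l\|^2$ and $\int z_l^4$ are
additive over them. Hence one of them, $y_l$, satisfies
$0<\|y_l\|^2\leq\int y_l^4$. Let $t_l=\|y_l\|/(\int y_l^4)^{1/2}\leq1$. The
$y_l$ live on disjoint intervals, so a permutation of $(t_ly_l)_l$ lies in
$\Neh^*$, and
\[
4c_\infty\leq\sum_lt_l^2\|y_l\|^2\leq\|z\|^2\leq4c_\infty.
\]
It follows that $t_l=1$ and $y_l=z_l$ for every $l$.
\end{proof}

\begin{coro}\label{coro:K}
$\Kah$ is nonempty and compact. There is $\rho\in(0,\sqrt a)$ such that every
nontrivial permutation of an element of $\Kah$ has distance greater than $\rho$
from $\Kah$.
\end{coro}
\begin{proof}
A minimizing sequence $w^s\in\Neh^*$ is bounded. A weak limit $z$ of a
subsequence is ordered, $\|z\|^2\leq4c_\infty$, and
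$\int z_l^4=\lim\|w^s_l\|^2\geq\max\{a,\|z_l\|^2\}$. By the lemma $z\in\Kah$, so
the norms converge and the convergence is strong. This proves the first claim.
The nontrivially permuted copies of $\Kah$ are finitely many compact sets
containing no ordered tuple, whence the second.
\end{proof}

We turn to the system. Its energy is
\[
J_\beta(U)=\sum_{i=1}^k\Big(\frac12\|U_i\|^2-\frac14\int U_i^4\Big)
+\frac\beta4\sum_{i=1}^k\sum_{j\neq i}\int U_i^2U_j^2,\qquad U\in H^k.
\]
Fix a surjective map $\sigma:\{1,\dots,h\}\to\{1,\dots,k\}$ with
$\sigma(l+1)\neq\sigma(l)$ for all $l<h$. A tuple of \emph{pulses} $u\in H^h$
determines the \emph{components} $U=Su\in H^k$ by
\[
U_i=\sum_{\sigma(l)=i}u_l;
\]
in the same way we write $V=Sv$.\footnote{Our $u_l$ is the pulse
$u_{\tilde\sigma(l)}$ of \cite{tv}, and the distance $d_{\tilde\sigma}$ used
there is that of $H^h$. Statements of \cite{tv} are numbered as in the arXiv
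version.} For $\lambda\in\R^h$ let $\lambda u=(\lambda_lu_l)_l$. Define
\[
I_\beta(u)=J_\beta(Su),\qquad \Phi_u(\lambda)=I_\beta(\lambda u),\qquad
M_\beta(u)=\sup_{\lambda\in(0,\infty)^h}\Phi_u(\lambda)
\]
and, with $d(u)=\operatorname{dist}(u,\Kah)$,
\[
\Xh_\ep=\{u\in H^h:\ u\geq0,\ d(u)<\ep\},\qquad
c_{\ep,\beta}=\inf_{\Xh_\ep}M_\beta.
\]
For $w\in\Kah$ and every $\beta$ we have
\begin{equation}\label{eq:model}
\Phi_w(\lambda)=c_\infty-\frac14\sum_l\|w_l\|^2(\lambda_l^2-1)^2.
\end{equation}
Hence $M_\beta=c_\infty$ on $\Kah$, and $c_{\ep,\beta}\leq c_\infty$. We can now
state the results of Terracini and Verzini \cite[Theorems 2.7 and 2.8]{tv}.

\begin{teo}\label{teo:main}
There is $\bar\ep>0$ with the following property. For every
$0<\ep\leq\bar\ep$ there is $\bar\beta$ such that, for $\beta>\bar\beta$,
$c_{\ep,\beta}$ is a critical value of $J_\beta$. More precisely, there is
$v\in\Xh_\ep$ such that $V=Sv$ solves \eqref{eq:sys} and
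$J_\beta(V)=M_\beta(v)=c_{\ep,\beta}$.
\end{teo}

\begin{teo}\label{teo:main2}
Let $0<\ep\leq\bar\ep$ and $\beta_s\to+\infty$. Let $U^s\in S(\Xh_\ep)$ be any
solution of \eqref{eq:sys} with $\beta=\beta_s$ at level $c_{\ep,\beta_s}$ (or at
any level not above $c_\infty$). Then $U^s=Sv^s$ with $v^s\geq0$ and
$d(v^s)\to0$. In particular there is $w\in\Kah$ such that, along a subsequence,
$U^s_i\to\sum_{\sigma(l)=i}w_l$ in $H$ for every $i$.
\end{teo}

\begin{rem}
Two points are made precise here, and both are forced.

(i) The threshold $\bar\beta$ depends on $\ep$. In \cite{tv} it is printed as
$\bar\beta(\bar\ep)$, but it is chosen after $\ep$ has been fixed. No single
$\beta$ can serve for all $\ep$. Otherwise, letting $\ep\to0$, we would obtain a
nonnegative solution $Sw$ of the equations with $w\in\Kah$, against the strong
maximum principle.

(ii) When $h>k$ the components do not determine the pulses. If
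$\sigma(l)=\sigma(p)$ with $l\neq p$, replacing $(u_l,u_p)$ by
$((1-t)u_l,u_p+tu_l)$ leaves $Su$ unchanged. So in Theorem \ref{teo:main2} only a
suitable choice of pulses can converge to $\Kah$. Applied to $w\in\Kah$, this
operation gives tuples with $M_\beta=I_\beta=c_\infty$ at any small distance from
$\Kah$, for every $\beta$. For this reason a localization statement such as
\cite[Lemma 4.4]{tv} also requires a choice of the pulses. Lemma \ref{lem:cut}
provides one.
\end{rem}

\section{Estimates uniform in $\beta$}

In this section $\beta>0$ is arbitrary. No constant depends on $\beta$, on the
functions involved, or on the parameters $\eta$ and $\bar\ep$ below. We write
\[
I_\beta=I_0+\beta B,\qquad B(u)=\frac14\sum_{i}\sum_{j\neq i}\int U_i^2U_j^2,
\qquad Q=\Big[\frac34,\frac54\Big]^h,\qquad\one=(1,\dots,1).
\]

\begin{lemma}\label{lem:poly}
There are $C>0$ and $\delta_0\in(0,1]$ such that, if $0<\eta\leq\delta_0$ and
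\[
u\geq0,\qquad d(u)\leq\eta,\qquad I_\beta(u)\leq c_\infty+\eta,
\]
then $\beta B(u)\leq C\eta$, the supremum $M_\beta(u)$ is attained in $Q$, and
$\Phi_u$ is strictly concave on $Q$.
\end{lemma}
\begin{proof}
Take $w\in\Kah$ with $\|u-w\|\leq\eta$. Since $I_0(w)=c_\infty$ and $I_0$ is
Lipschitz on bounded sets,
\[
\beta B(u)=I_\beta(u)-I_0(u)\leq C\eta.
\]
As $u\geq0$, the polynomial $\lambda\mapsto\beta B(\lambda u)$ has nonnegative
coefficients, and their sum is $\beta B(u)$. The coefficients of
$\lambda\mapsto I_0(\lambda u)$ are Lipschitz functions of $u$ on bounded sets.
Therefore $\Phi_u-\Phi_w$ is a polynomial of degree at most four, all of whose
coefficients are $O(\eta)$.

By \eqref{eq:model} there is $\kappa>0$, depending only on $a$ and $h$, such that
\[
D^2\Phi_w\leq-\tfrac{11}{16}\,a\,\mathrm{Id}\ \text{ on }Q,\qquad
\Phi_w(\lambda)-\Phi_w(\one)\leq-\kappa(1+|\lambda|^4)\ \text{ on }
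(0,\infty)^h\setminus Q.
\]
If $\delta_0$ is small, $\Phi_u$ satisfies the same inequalities with $a$ and
$\kappa$ halved.
\end{proof}

Next we choose the pulses. A \emph{cutting} is an operator $P:H^h\to H^h$ of the
form
\[
(Pu)_l=\chi_lU_{\sigma(l)},\qquad\text{with }
\sum_{\sigma(l)=i}\chi_l\equiv1\text{ for every }i,
\]
where the $\chi_l\geq0$ are smooth radial functions with compactly supported
gradients. It is linear and bounded, it preserves nonnegativity, and it
satisfies $SP=S$ and $P^2=P$. In particular it changes neither $I_\beta$ nor $B$.

\begin{lemma}\label{lem:cut}
There are $\delta_1>0$ and a finite family of cuttings such that to every
$w\in\Kah$ we can assign a member $P_w$ of the family with these properties:
\begin{enumerate}
\item[(a)] $P_w(\lambda w)=\lambda w$ for every $\lambda\in\R^h$;
\item[(b)] if $u\geq0$, $\|u-w\|\leq2\delta_1$ and $B(u)=0$, then
$(P_wu)_l(P_wu)_p\equiv0$ for $l\neq p$.
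\end{enumerate}
\end{lemma}
\begin{proof}
For nondegenerate compact intervals $T_1<\dots<T_h$ in $(0,\infty)$, the set
\[
O=\{u\in H^h:\ u_l>0\text{ on }T_l\text{ for every }l\}
\]
is open. Finitely many such sets cover $\Kah$, and for some $\delta_1>0$ every
closed ball of radius $2\delta_1$ centred in $\Kah$ lies in one of them. So it is
enough to find, for each $O$, a cutting that satisfies (a) for all
$w\in\Kah\cap O$ and the conclusion of (b) for all $u\in O$ with $u\geq0$ and
$B(u)=0$.

Given $i$, let $l_1<\dots<l_m$ be the elements of $\sigma^{-1}(i)$. Removing the
interiors of $T_{l_1+1},\dots,T_{l_{m-1}+1}$ from $[0,\infty)$ leaves $m$ disjoint
closed intervals $A_{l_1}<\dots<A_{l_m}$. Take a smooth partition of unity
$\chi_{l_1},\dots,\chi_{l_m}$ with $\chi_{l_n}=1$ on $A_{l_n}$.

If $w\in\Kah\cap O$, then $w_{l_n}$ vanishes outside $A_{l_n}$, because $w$ is
ordered and $l_{n-1}+1<l_n<l_n+1$. This gives (a). Now let $u\in O$, $u\geq0$ and
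$B(u)=0$, so that $U_iU_j\equiv0$ for $j\neq i$. On a removed interval
$T_{l_n+1}$ the component of index $\sigma(l_n+1)\neq i$ is positive, hence
$U_i=0$ there. Thus $\chi_{l_n}U_i$ vanishes outside $A_{l_n}$, and (b) follows.
\end{proof}

Fix $\delta=\min\{\rho,\delta_0,\delta_1\}$ and define
\[
\Neh_\beta=\left\{v\in H^h:\
\begin{array}{l}
v\geq0,\quad \nabla\Phi_v(\one)=0,\quad I_\beta(v)\leq c_\infty,\smallskip\\
\|v-w\|<\delta\text{ and }P_wv=v\text{ for some }w\in\Kah
\end{array}\right\}.
\]
By Lemma \ref{lem:poly},
\begin{equation}\label{eq:max}
v\in\Neh_\beta\quad\Longrightarrow\quad
\one\text{ is the only maximum point of }\Phi_v\text{ in }Q,\text{ and }
M_\beta(v)=I_\beta(v).
\end{equation}
We record that, for any $v\in H^h$ and $i=\sigma(l)$,
\begin{equation}\label{eq:grad}
\partial_l\Phi_v(\one)=\partial_{U_i}J_\beta(V)[v_l]
=\langle V_i,v_l\rangle-\int V_i^3v_l+\beta\int V_iv_l\sum_{j\neq i}V_j^2.
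\end{equation}
If $v\geq0$, the last term lies between $0$ and $4\beta B(v)$.

\begin{prop}\label{prop:recut}
The following holds for every sufficiently small $\bar\ep>0$ and every
$\beta>0$. If $u\geq0$, $d(u)\leq\bar\ep$ and $M_\beta(u)\leq c_\infty$, then
there is $v\in\Neh_\beta$ with $M_\beta(v)\leq M_\beta(u)$.
\end{prop}
\begin{proof}
Take $w\in\Kah$ with $\|u-w\|\leq\bar\ep$, and for $\lambda\in Q$ put
$v^\lambda=P_w(\lambda u)\geq0$. By Lemma \ref{lem:cut}(a), and by Lemma
\ref{lem:poly} with $\eta=\bar\ep$,
\[
\|v^\lambda-\lambda w\|\leq C\bar\ep,\qquad
\beta B(v^\lambda)=\beta B(\lambda u)\leq(5/4)^4\beta B(u)\leq C\bar\ep.
\]
Then \eqref{eq:grad} gives, uniformly on $Q$,
\[
G_l(\lambda):=\partial_l\Phi_{v^\lambda}(\one)
=\|w_l\|^2\lambda_l^2(1-\lambda_l^2)+O(\bar\ep).
\]
For small $\bar\ep$, Miranda's theorem yields $\lambda\in Q$ with $G(\lambda)=0$.
The same formula shows that $|\lambda-\one|\leq C\bar\ep$, so $v=v^\lambda$
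satisfies $\|v-w\|\leq C\bar\ep<\delta$. Moreover $P_wv=v$ and
\[
I_\beta(v)=I_\beta(\lambda u)\leq M_\beta(u)\leq c_\infty.
\]
Hence $v\in\Neh_\beta$, and we conclude by \eqref{eq:max}.
\end{proof}

We fix such an $\bar\ep$, small enough that also $\bar\ep\,\|P_w\|<\delta$ for
every $w\in\Kah$.

\section{The limit of large $\beta$}

\begin{prop}\label{prop:limit}
For every $\ep>0$ there is $\bar\beta$ such that $\Neh_\beta\subset\Xh_\ep$ for
all $\beta>\bar\beta$.
\end{prop}
\begin{proof}
Let $\beta_s\to+\infty$ and $v^s\in\Neh_{\beta_s}$, with $w^s\in\Kah$ as in the
definition of $\Neh_{\beta_s}$. It suffices to show that a subsequence of $v^s$
converges strongly to a point of $\Kah$. We may assume that $w^s\to w\in\Kah$,
that $P_{w^s}=P$ does not depend on $s$, and that $v^s\to v$ weakly in $H^h$ and
strongly in $L^4$. Then $v\geq0$, $Pv=v$ and $\|v-w\|\leq\delta<\sqrt a$, so no
$v_l$ is zero. By Lemma \ref{lem:poly}, $B(v^s)\leq C/\beta_s$, whence $B(v)=0$.
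Since $\|v-w^s\|\leq2\delta_1$ for large $s$, Lemma \ref{lem:cut}(b) gives
$v_lv_p\equiv0$ for $l\neq p$.

Let $i=\sigma(l)$. Since $v^s_l=\chi_lV^s_i$, dropping the last term in
\eqref{eq:grad} we find
\[
\int\chi_l\big(|\nabla V_i^s|^2+(V_i^s)^2\big)
+\int V_i^s\,\nabla\chi_l\cdot\nabla V_i^s
=\langle V^s_i,v^s_l\rangle\leq\int(V_i^s)^3v_l^s.
\]
The first integral is weakly lower semicontinuous. The second passes to the
limit, because $V^s_i\nabla\chi_l$ converges strongly in $L^2$. Therefore
\[
\|v_l\|^2=\langle V_i,v_l\rangle\leq\int V_i^3v_l=\int v_l^4.
\]
Next, summing \eqref{eq:grad} over $l$ gives
\[
\|V^s\|^2=4I_{\beta_s}(v^s)-\sum_l\partial_l\Phi_{v^s}(\one)
=4I_{\beta_s}(v^s)\leq4c_\infty,
\]
so $\|v\|^2=\|V\|^2\leq4c_\infty$. By Lemma \ref{lem:disjoint}, $v$ is a
permutation of an element of $\Kah$. As $d(v)\leq\rho$, Corollary \ref{coro:K}
gives $v\in\Kah$. Finally $\|V\|^2=4c_\infty\geq\|V^s\|^2$, so $V^s\to V$
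strongly, and $v^s_l=\chi_lV^s_i\to v_l$ strongly as well.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Let $0<\ep\leq\bar\ep$, and let $\beta>\bar\beta$ with $\bar\beta$ given by
Proposition \ref{prop:limit}.

\emph{The infimum is attained.} Since $\Kah$ is compact, the set
$\{u\geq0:\ d(u)\leq\ep\}$ is weakly sequentially compact. The functional
$M_\beta$ is weakly sequentially lower semicontinuous, being a supremum of
functionals with this property. So it has a minimizer $u$ on this set, and
$M_\beta(u)\leq c_{\ep,\beta}\leq c_\infty$. Proposition \ref{prop:recut} gives
$v\in\Neh_\beta\subset\Xh_\ep$ with $M_\beta(v)\leq M_\beta(u)$. By
\eqref{eq:max},
\[
J_\beta(V)=M_\beta(v)=c_{\ep,\beta}.
\]

\emph{Each $V_i$ is a supersolution.} Fix $i$ and put
$F=\partial_{U_i}J_\beta(V)$. Choose $l\in\sigma^{-1}(i)$. Given
$0\leq\varphi\in H$, let $v^t$ be obtained from $v$ by adding $t\varphi$ to
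$v_l$. For small $t>0$ we have $v^t\in\Xh_\ep$, and Lemma \ref{lem:poly} applies
to $v^t$ with $\eta=\delta$. Thus $M_\beta(v^t)=I_\beta(\lambda^tv^t)$ for some
$\lambda^t\in Q$. As $t\to0^+$, $\Phi_{v^t}\to\Phi_v$ uniformly on $Q$, so
$\lambda^t\to\one$ by \eqref{eq:max}. Since $I_\beta$ is $C^1$, the mean value
theorem gives
\[
0\leq\frac{M_\beta(v^t)-M_\beta(v)}{t}
\leq\frac{I_\beta(\lambda^tv^t)-I_\beta(\lambda^tv)}{t}\longrightarrow F[\varphi].
\]

\emph{Each $V_i$ is a solution.} We have just seen that $F[\varphi]\geq0$ for
$\varphi\geq0$. By \eqref{eq:grad} we also have
$F[V_i]=\sum_{\sigma(l)=i}\partial_l\Phi_v(\one)=0$. The form
\[
q(f,g)=\langle f,g\rangle+\beta\int fg\sum_{j\neq i}V_j^2
\]
is an equivalent scalar product on $H$, so there is $Z\in H$ with
$q(Z,g)=\int V_i^3g$ for all $g\in H$. Taking $g=Z^-$ shows that $Z\geq0$. Now
$F=q(V_i-Z,\cdot)$, and
\[
q(V_i-Z,V_i-Z)=F[V_i]-F[Z]\leq0.
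\]
Hence $V_i=Z$ and $F=0$.

So $V$ is a critical point of $J_\beta$ on $H^k$. Averaging test functions over
rotations, we see that it is a weak solution of the equations in
\eqref{eq:sys}, and by elliptic regularity a classical one. Each $V_i$ is
nonnegative, and it is nonzero because $d(v)<\delta<\sqrt a$. By the strong
maximum principle $V_i>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main2}]
Write $U^s=Su^s$ with $u^s\geq0$ and $\|u^s-w^s\|<\bar\ep$ for some
$w^s\in\Kah$. Put $v^s=P_{w^s}u^s$. Then $v^s\geq0$, $Sv^s=U^s$,
$P_{w^s}v^s=v^s$, and
\[
\|v^s-w^s\|=\|P_{w^s}(u^s-w^s)\|<\delta.
\]
Since $U^s$ is a critical point of $J_{\beta_s}$ at a level not above
$c_\infty$, \eqref{eq:grad} shows that $v^s\in\Neh_{\beta_s}$. Proposition
\ref{prop:limit} gives $d(v^s)\to0$, and the last assertion follows from the
compactness of $\Kah$.
\end{proof}

\begin{rem}
We never used that the couplings are equal. The proofs apply as they stand to
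symmetric couplings $\beta_{ij}>0$, with
$\frac14\sum_i\sum_{j\neq i}\beta_{ij}\int U_i^2U_j^2$ in place of $\beta B$. The
conditions on $\beta$ are then imposed on $\min_{i\neq j}\beta_{ij}$, and no bound
on the ratios of the $\beta_{ij}$ is needed.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bw} T. Bartsch, M. Willem, Infinitely many radial solutions of a
semilinear elliptic problem on $\R^N$, \emph{Arch. Rational Mech. Anal.} 124
(1993), 261--276.

\bibitem{cs} J.-B. Casteras, C. Sourdis, Construction of a solution for the
two-component radial Gross--Pitaevskii system with a large coupling parameter,
\emph{J. Funct. Anal.} 279 (2020); arXiv:1903.09553.

\bibitem{clll} S.-M. Chang, C.-S. Lin, T.-C. Lin, W.-W. Lin, Segregated nodal
domains of two-dimensional multispecies Bose--Einstein condensates,
\emph{Phys. D} 196 (2004), 341--361.

\bibitem{ctv} M. Conti, S. Terracini, G. Verzini, Nehari's problem and competing
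species systems, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 19 (2002),
871--888.

\bibitem{dan} J. M. Danskin, The theory of max-min, with applications,
\emph{SIAM J. Appl. Math.} 14 (1966), 641--664.

\bibitem{lt} Z. Li, S. Terracini, Multiple positive solutions near segregated
profiles in Lotka--Volterra competition systems with asymmetric interactions,
arXiv:2611.33975 (2026).

\bibitem{mir} C. Miranda, Un'osservazione su un teorema di Brouwer,
\emph{Boll. Un. Mat. Ital.} (2) 3 (1940), 5--7.

\bibitem{neh} Z. Nehari, Characteristic values associated with a class of
nonlinear second-order differential equations, \emph{Acta Math.} 105 (1961),
141--175.

\bibitem{nv} B. Noris, G. Verzini, A remark on natural constraints in variational
methods and an application to superlinear Schr\"odinger systems,
\emph{J. Differential Equations} 254 (2013); arXiv:1112.3159.

\bibitem{rt} M. Ramos, H. Tavares, Solutions with multiple spike patterns for an
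elliptic system, \emph{Calc. Var. Partial Differential Equations} 31 (2008),
1--25.

\bibitem{s} W. A. Strauss, Existence of solitary waves in higher dimensions,
\emph{Comm. Math. Phys.} 55 (1977), 149--162.

\bibitem{tv} S. Terracini, G. Verzini, Multipulse phases in $k$-mixtures of
Bose--Einstein condensates, \emph{Arch. Ration. Mech. Anal.} 194 (2009),
717--741; arXiv:0807.1979.

\bibitem{ww} J. Wei, T. Weth, Radial solutions and phase separation in a system
of two coupled Schr\"odinger equations, \emph{Arch. Ration. Mech. Anal.} 190
(2008), 83--106.

\end{thebibliography}

\end{document}
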